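\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
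\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Eulerianity and maximal rank for Fourier coefficients of automorphic forms}
\author{Claude}
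\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi showed that Eulerianity passes between Fourier--Jacobi coefficients of maximal rank attached to the same nilpotent orbit. We show that, for a class of orbits of split groups, Eulerianity is equivalent to maximal rank. In particular, all Fourier--Jacobi coefficients of maximal rank are Eulerian on every irreducible minimal or next-to-minimal automorphic representation of a split group of ADE-type, unitary or not, over any number field. For all orbits that are principal in a Levi subalgebra and have connected centralizer, we prove the corresponding equivalence at the archimedean places, and Eulerianity for two classes of Eisenstein series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Fourier coefficients of a classical Hecke eigenform are multiplicative. In adelic terms this comes from the uniqueness of local Whittaker models \cite{Sha74}, which gives an Euler product for the generic Whittaker coefficient on any split group. For a small automorphic representation that coefficient vanishes. Its role is taken by coefficients attached to smaller nilpotent orbits, for which there is no general uniqueness theorem.

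Let $\bG$ be a connected reductive group over a number field $\K$, with Lie algebra $\fg$. Put $G=\bG(\A)$ and $\Gamma=\bG(\K)$, and fix a non-trivial character $\chi$ of $\A/\K$. A \emph{Whittaker pair} $(S,\varphi)\in\fg\times\fg^*$ consists of an element $S$ with $\ad S$ diagonalizable over $\Q$ and a functional $\varphi$ of $S$-weight $-2$. Let $\fri$ be a maximal isotropic subspace, for the form $\omega(X,Y)=\varphi([X,Y])$, of the sum $\fg^S_{\ge1}$ of the eigenspaces of $\ad S$ with eigenvalue at least $1$. Then $\chi_\varphi(\exp X)=\chi(\varphi(X))$ is a character of $I=\exp\fri(\A)$. The \emph{Fourier--Jacobi coefficient} of an automorphic form $\eta$ is
\begin{equation}\label{eq:FJ}
\cF^I_{S,\varphi}[\eta](g)=\int_{(I\cap\Gamma)\backslash I}\eta(ug)\chi_\varphi(u)^{-1}\,du .
\end{equation}
The pair is \emph{neutral} if it comes from an $\mathfrak{sl}_2$-triple. The set $\WO(\eta)$ consists of the orbits $\Gamma\varphi$ whose neutral coefficients do not vanish on $\eta$. Its maximal elements form the \emph{Whittaker support} $\WS(\eta)$, and the coefficients attached to them have \emph{maximal rank}. The same terms apply to representations.

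The transfer theorem of Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite[Theorem A]{GGKPS21} has two hypotheses: that $\Gamma\varphi\in\WS(\eta)$, and that one Fourier--Jacobi coefficient attached to $\Gamma\varphi$ is Eulerian, that is, a product of functions on the groups $\bG(\K_\nu)$. It concludes that all of them are Eulerian. In the applications given there, the second hypothesis is checked case by case. This paper is about the relation between the two hypotheses.

We say that a function on $G$ \emph{splits at} a place $\nu$ if it is the product of a function on $\bG(\K_\nu)$ and a function of the remaining components. A coefficient splits at $\nu$, or is Eulerian, \emph{on} an irreducible representation $\pi$ if this holds for all pure tensors in $\pi$. For split $\bG$, we call $\varphi$ \emph{PL} if it is given by a principal nilpotent element of a Levi subalgebra $\fl$ of a parabolic subalgebra over $\K$. It is \emph{PL of type $kA_1$} if the root system of $\fl$ is a product of copies of $A_1$. We say that $\varphi$ has \emph{connected centralizer} if its centralizer in the adjoint group is connected. Automorphic representations are always subrepresentations of the space of automorphic forms.

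Our main results are as follows.

\begin{maintheorem}[Eulerianity and maximal rank, \S\ref{sec:arch}, \S\ref{sec:finite}]\label{thm:main}
Let $\bG$ be split and let $\pi$ be an irreducible automorphic representation of $G$. Let $\varphi$ be PL with connected centralizer, and suppose that $\Gamma\varphi\in\WO(\pi)$. The following are equivalent.
\begin{enumerate}
\item $\Gamma\varphi\in\WS(\pi)$.
\item Some neutral Fourier--Jacobi coefficient attached to $\Gamma\varphi$ splits at some place on $\pi$.
\item Every Fourier--Jacobi coefficient attached to $\Gamma\varphi$ splits at every archimedean place on $\pi$.
\end{enumerate}
If $\varphi$ is PL of type $kA_1$, they are also equivalent to the following.
\begin{enumerate}[resume]
\item Every Fourier--Jacobi coefficient attached to $\Gamma\varphi$ is Eulerian on $\pi$.
\end{enumerate}
\end{maintheorem}

Thus, for these orbits of type $kA_1$, the second hypothesis of the transfer theorem holds automatically, and the first is necessary for its conclusion. The proof uses the next two theorems. The first shows that transfer from a neutral coefficient needs no assumption on the Whittaker support.

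\begin{maintheorem}[Transfer of Eulerianity, \S\ref{sec:transfer}]\label{thm:transfer}
Let $\bG$ be any connected reductive group, $\eta$ an automorphic form on $G$, and $(h,\varphi)$ a neutral pair. Suppose that a Fourier--Jacobi coefficient $\cF^I_{h,\varphi}[\eta]$ is non-zero and splits at $\nu$. Then every Fourier--Jacobi coefficient of $\eta$ attached to $\Gamma\varphi$ is non-zero and splits at $\nu$. In particular, if the given coefficient is Eulerian, so are all the others.
\end{maintheorem}

\begin{maintheorem}[Annihilator varieties, \S\ref{sec:ann}]\label{thm:ann}
Let $\bG$ be split, $\pi$ an irreducible automorphic representation, and $\varphi$ a PL element with $\Gamma\varphi\in\WO(\pi)$. Assume condition \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:main}. Then, at every archimedean place $\nu$, the annihilator variety of $\pi_\nu$ is the closure of the complex orbit of $\varphi$. All orbits in $\WO(\pi)$ lie in this closure.
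\end{maintheorem}

\begin{maincorollary}[\S\ref{sec:small}]\label{cor:small}
Let $\bG$ be split, semisimple and simply laced. Let $\pi$ be an irreducible minimal or next-to-minimal automorphic representation of $G$. Then every Fourier--Jacobi coefficient of maximal rank is Eulerian on $\pi$.
\end{maincorollary}

In \cite{GGKPS21} this was proved for unitary minimal representations in types $D_n$ and $E_7$, using the work of Kobayashi and Savin \cite{KS15}, for the orbit $(31^{2n-3})$ of $D_n$, and for a list of spherical Eisenstein series over $\Q$. The extension to the minimal representations of the other ADE groups is stated there as an expectation. For larger orbits we prove the following.

\begin{maintheorem}[\S\ref{sec:Eis}]\label{thm:Eis}
Let $\bG$ be split. Let $\eta$ be the leading Laurent coefficient, along a curve, of an Eisenstein series attached to a factorizable section of a representation induced from cuspidal data. Assume that $\eta$ generates an irreducible representation $\pi$, and that one of the following holds.
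\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Some archimedean component of $\pi$ has regular infinitesimal character.
\item The centre of $\bG$ is connected, and the series is the spherical one induced from the trivial character of a Borel subgroup.
\end{enumerate}
If $\varphi$ is PL with connected centralizer and $\Gamma\varphi\in\WS(\pi)$, then every Fourier--Jacobi coefficient of $\eta$ attached to $\Gamma\varphi$ is Eulerian.
\end{maintheorem}

\begin{remark}
Connectedness of the centralizer cannot be dropped from Theorem~\ref{thm:main}, even in type $A_1$; see Example~\ref{ex:Sp4}. We do not know whether (i) implies (iv) for all PL orbits with connected centralizer. Our argument at the finite places rests on Lemma~\ref{lem:SL2}, for which we have no substitute in higher rank.
\end{remark}

\begin{remark}
For $p$-adic $\GL_n$, uniqueness of the top degenerate Whittaker model is due to Zelevinsky \cite{Zel80}. Top coefficients of various automorphic representations of $\GL_n$ are studied in \cite{GGKPS21,LX,Tsi,Zha}. We use the deformation of Whittaker pairs introduced by Gomez, Gourevitch and Sahi \cite{GGS17,GGS21} and developed in \cite{GGKPS22a}. The proof of Theorem~\ref{thm:ann} is guided by highest weight theory for finite $W$-algebras \cite{BGK08,Los12}. The test vectors in \S\ref{sec:finite} go back to Rodier \cite{Rod75} and M\oe glin--Waldspurger \cite{MW87}, and the language of localized vectors is adapted from \cite{NV21}.
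\end{remark}

After the preliminaries in \S\ref{sec:prel}, we show in \S\ref{sec:general} that maximal rank and factorization each force the same extra invariance of Fourier coefficients. This invariance makes sense one place at a time, so we need no information on the wave-front sets at the finite places. We then write $\pi_\nu$ as a quotient of a representation induced from a generic one, and show that a functional with the extra invariance is determined by its restriction to the open Bruhat cell. This is done in \S\ref{sec:arch} for archimedean $\nu$ and in \S\ref{sec:applications} for finite $\nu$. Eisenstein series are treated in \S\ref{sec:Eis}.

\section{Preliminaries}\label{sec:prel}

We identify $\fg$ with $\fg^*$ by a non-degenerate invariant symmetric form $\langle\,,\rangle$ and write $\varphi=\langle f,\cdot\rangle$. A subscript $e$ or $f$ denotes a centralizer. We use the order on rational orbits from \cite{GGKPS22a}, in which a strictly larger orbit has strictly larger dimension.

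Representations are smooth. At archimedean places they are Fr\'echet of moderate growth, those of finite length are Casselman--Wallach representations \cite{Wal}, subrepresentations are closed, and functionals are continuous. We write an irreducible automorphic representation as $\pi_\nu\otimes\pi^\nu$, with the tensor product completed where needed. A function on $G$ that is right invariant under a compact open subgroup of the finite adelic points is Eulerian if and only if it splits at every place.

\subsection{Root exchange}
Let $\fri,\fri'$ be maximal isotropic subspaces for the same Whittaker pair. For an $(I,\chi_\varphi)$-equivariant functional $\ell$ on a local or adelic representation, put
\begin{equation}\label{eq:R}
(\cR\ell)(x)=\int_{(I\cap I')\backslash I'}\ell(ux)\chi_\varphi(u)^{-1}\,du .
\end{equation}
This is the Fourier transform between two Schr\"odinger models. The integrand is a Schwartz function, and $\cR$ is a bijection onto the $(I',\chi_\varphi)$-equivariant functionals. Its inverse has the same form, with the dual measure. Globally, $\cR$ takes $\cF^I_{S,\varphi}$ to $\cF^{I'}_{S,\varphi}$ \cite[Lemma 3.1.1, Corollary 3.1.2]{GGKPS22a}. So $\cF^I_{S,\varphi}[\eta]$ is non-zero if and only if $\cF^{I'}_{S,\varphi}[\eta]$ is. By Fubini's theorem, one splits at $\nu$ if and only if the other does.

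\subsection{Deformation of a neutral pair}\label{sec:deform}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, possibly zero. Let $Z\in\fg$ commute with it, with $\ad Z$ diagonalizable over $\Q$. For $t\in\Q$ put $S_t=h+tZ$, and decompose
\[
\fg^{S_t}_1=\fa_t^+\oplus\fa^0\oplus\fa_t^-
\]
according to the sign of the $Z$-weight. The space $\fa^0$ is symplectic and does not depend on $t$. Fix a Lagrangian $\fm\subset\fa^0$. The spaces $\fa_t^\pm$ are isotropic and orthogonal to $\fa^0$. The radical of $\omega$ on $\fg_1^{S_t}$ is $\fc_t=\fg_f\cap\fg_1^{S_t}$. Since the $h$-weights of $\fg_f$ are non-positive,
\[
\fc_t\subset\fa_t^+\ \ (t>0),\qquad \fc_0=0,\qquad \fc_t\subset\fa_t^-\ \ (t<0).
\]
Define
\[
\fn_t^\pm=\fg^{S_t}_{>1}+\fm+\fa_t^\pm,\qquad \fri_t^\pm=\fn_t^\pm+\fc_t ,
\]
with corresponding groups $N_t^\pm\subset I_t^\pm$. Both $\fri_t^+$ and $\fri_t^-$ are maximal isotropic for $(S_t,\varphi)$. Call $t$ \emph{critical} if $\fa_t^+\oplus\fa_t^-\neq0$. There are finitely many critical numbers. Call $t<t'$ \emph{adjacent} if none lies strictly between them. In that case $\fn_t^+=\fn_{t'}^-$.

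Let $\cF_t^\pm[\eta]$ be the integral \eqref{eq:FJ} with $N_t^\pm$ in place of $I$.

\begin{definition}
We say that $\eta$ has \emph{hidden invariance} along $Z$ if $\cF_t^\pm[\eta]$ is left invariant under $\exp\fc_t(\A)$ for all $t$. Equivalently, $\cF_t^\pm[\eta]=\cF^{I_t^\pm}_{S_t,\varphi}[\eta]$ for all $t$.
\end{definition}

\subsection{PL orbits}\label{sec:PL}
Let $\bG$ be split and let $\varphi$ be PL. After conjugation we have a Borel subgroup $B=TN$ and a standard parabolic subgroup $P=LU$, with opposite $P^-=LU^-$, such that $f$ is a sum of non-zero root vectors, one for each negative simple root of $L$. We take $e\in\fl$ and $h\in\ft$. We choose $Z\in\ft$ on which the simple roots of $L$ vanish and the other simple roots equal $1$. Then $\fa^0=0$. With $N_L=N\cap L$ we have
\[
N_t^\pm=N\quad(t\gg0),\qquad N_t^\pm=N_LU^-\quad(t\ll0).
\]
For $t\gg0$, $\cF_t^\pm$ is the degenerate Whittaker coefficient, which we denote by $\cW$.

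Let $\cO$ be the geometric orbit of $f$, and $\cP$ the variety of conjugates of $P^-$. The \emph{open cell} of $\cP$ is $N\cdot P^-$. For $P'\in\cP$, call $\xi\in\fp'$ \emph{$P'$-regular} if its image in the Levi quotient is regular nilpotent. Put
\[
\mathcal X=\{P'\in\cP: f\text{ is $P'$-regular}\}.
\]

\begin{lemma}\label{lem:geom}
The following hold over any field of characteristic zero.
\begin{enumerate}
\item Every nilpotent $\xi\in f+\fb$ is $N$-conjugate to $f+\xi'$ for some $\xi'\in\fu_e$. If $\xi\in\overline\cO$, then $\xi'=0$.
\item Suppose that $\varphi$ has connected centralizer. Then the variety $\mathcal X$ is the orbit of $P^-$ under the algebraic group generated by $U_f$ and $U_f^-$. It is irreducible of dimension $\dim\fu_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\fl$-component of $\xi$ is a nilpotent element of $f+(\fb\cap\fl)$, so it is $N_L$-conjugate to $f$ \cite{Kos78}. We may therefore assume that $\xi\in f+\fu$. Using $\fu=[f,\fu]\oplus\fu_e$ in each $Z$-weight in turn, we conjugate $\xi$ by $U$ into $f+\fu_e$. Finally, the Slodowy slice $f+\fg_e$ meets $\overline\cO$ only in $f$.

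(ii) We work over an algebraic closure. If $g\cdot P^-\in\mathcal X$, then $\Ad(g^{-1})f$ is $L$-conjugate to an element of $f+\fu^-$. By the argument in (i) it is $P^-$-conjugate to $f$. Thus $\mathcal X=\bG_f\cdot P^-=\bG_f^\circ\cdot P^-$. The claims follow because $\fg_f=\fu_f^-\oplus\fl_f\oplus\fu_f$, and because $L_f\subset P^-$ normalizes $U_f$ and $U_f^-$.
\end{proof}

\section{General results}\label{sec:general}

We first prove Theorem~\ref{thm:transfer}. We then turn hidden invariance into a local condition and study it at the archimedean places.

\subsection{Transfer of Eulerianity}\label{sec:transfer}
Here $\bG$ is arbitrary and $Z$ is as in \S\ref{sec:deform}.

\begin{proposition}\label{prop:hidden}
An automorphic form $\eta$ has hidden invariance along $Z$ in each of the following cases.
\begin{enumerate}
\item $\Gamma\varphi\in\WS(\eta)$.
\item $\cF_0^+[\eta]$ is non-zero and splits at some place $\nu$.
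\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $Z$ by $-Z$ and using root exchange at $t=0$, we see that it suffices to treat $\cF_t^-$ for critical $t>0$.

(i) For small $\varepsilon>0$, the pair $(S_{t-\varepsilon},\varphi)$ dominates $(S_t,\varphi)$ in the sense of \cite{GGKPS22a}. Theorem B of that paper then says that $\cF^-_t[\eta]$ is the integral of the coefficient along $\fg^{S_t}_{>1}+\fc_t$ over the adelic quotient of $\fa_t^-+\fm$. This is the claim.

(ii) By induction on the critical numbers and root exchange, we may assume that $\Phi=\cF_t^-[\eta]$ is non-zero and splits at $\nu$. The quotient $I_t^-/N_t^-$ is the vector group $\fc_t(\A)$. It acts on left $(N_t^-,\chi_\varphi)$-equivariant functions, with $c$ acting as left translation by $\exp c$. The subgroup $\fc_t(\K)$ fixes $\Phi$. Since $\Phi$ splits at $\nu$, its factor at $\nu$ is an eigenfunction of $\fc_t(\K)$. By density, $\fc_t(\K_\nu)$ acts on $\Phi$ through a character.

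Let $z$ be a cocharacter of the derived group whose differential is a positive multiple of $Z$ modulo the centre. The element $z(2)\in\Gamma$ preserves $N_t^-$ and $\chi_\varphi$, so $\Phi$ is left invariant under it. Hence the character is invariant under $\Ad z(2)$. Since $\Ad z(2)-1$ is invertible on $\fc_t$, the character is trivial. Now $\fc_t(\K)+\fc_t(\K_\nu)$ is dense in $\fc_t(\A)$, so $\fc_t(\A)$ fixes $\Phi$.
\end{proof}

When $\eta$ has hidden invariance, any two of the functions $\cF_t^\pm[\eta]$ are related by a sequence of root exchanges. If one of them is non-zero, or splits at $\nu$, then the same is true of all.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Every Whittaker pair attached to $\Gamma\varphi$ is $\Gamma$-conjugate to $(h+Z,\varphi)$ for some $Z$ as above. This follows from \cite[Lemma 3.0.2]{GGS17} and the conjugacy of $\mathfrak{sl}_2$-triples. Conjugation changes a coefficient by a left translation. By root exchange, $\cF_0^+[\eta]$ is non-zero and splits at $\nu$. By Proposition~\ref{prop:hidden}(ii), so does $\cF_1^+[\eta]$. This is a Fourier--Jacobi coefficient of $(h+Z,\varphi)$, and the others are obtained from it by root exchange.
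\end{proof}

\subsection{Hidden invariance at one place}
From now on $\bG$ is split, $\varphi$ is PL, and $Z$ is as in \S\ref{sec:PL}. Let $F=\K_\nu$. In local arguments we use the same letters for groups and Lie algebras as for their $F$-points, and we write $\chi$ for $\chi_\nu$.

\begin{definition}
A \emph{chain} on a representation $\Pi$ of $\bG(F)$ is a family of functionals $\ell_t^\pm\in\Hom_{I_t^\pm}(\Pi,\chi_\varphi)$, $t\in\Q$, such that
\[
\ell_t^+=\cR\ell_t^-\ \text{ for all }t,\qquad \ell_t^+=\ell_{t'}^-\ \text{ for adjacent }t<t'.
\]
We write $\ell_\infty$ and $\ell_{-\infty}$ for its values at $t\gg0$ and $t\ll0$. Any member of a chain determines the others. Let $\cE(\Pi)\subset\Hom_N(\Pi,\chi_\varphi)$ be the space of functionals $\ell_\infty$ that come from chains.
\end{definition}

\begin{lemma}\label{lem:local}
Let $\pi$ be an irreducible automorphic representation with $\Gamma\varphi\in\WO(\pi)$, and assume \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:main}. Then $\cE(\pi_\nu)\ne0$ for every $\nu$. If $\dim\cE(\pi_\nu)=1$, then every Fourier--Jacobi coefficient attached to $\Gamma\varphi$ splits at $\nu$ on $\pi$.
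\end{lemma}

\begin{proof}
The vectors with hidden invariance form a subrepresentation, which is all of $\pi$ by Proposition~\ref{prop:hidden}. Regard $\cF_t^\pm$ as functionals by evaluating at $1$. Then $\cF_t^+=\cR_\nu\cR^\nu\cF_t^-$, where the two factors are the integrals \eqref{eq:R} at $\nu$ and away from $\nu$.

We claim that for each $y\in\pi^\nu$ there is $y'\in\pi^\nu$ with $(\cR^\nu\ell)(y)=\ell(y')$ for all $(I_t^-,\chi_\varphi)$-equivariant $\ell$. Let $\fv$ be a complement of $\fc_t\cap\fa_t^+$ in $\fa_t^+$, so that $\cR^\nu$ is an integral over $\exp\fv(\A^\nu)$. By \cite{DM78}, $y$ is a finite sum of vectors $\phi*y_0$ with $\phi\in C_c^\infty(I_t^-(\A^\nu))$. For $v\in\fv(\A^\nu)$,
\[
\ell\bigl(\exp(v)(\phi*y_0)\bigr)=\widehat\phi(v)\,\ell(\exp(v)y_0),\qquad
\widehat\phi(v)=\int\phi(u)\chi_\varphi(u)\chi\bigl(\omega(v,\log u)\bigr)\,du .
\]
The function $\widehat\phi$ is Schwartz, so we can take for $y'$ the sum of the vectors $\int\widehat\phi(v)\exp(v)y_0\,dv$.

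It follows that $\cR_\nu^{-1}$ takes $\cF_t^+(\,\cdot\otimes y)$ to $\cF_t^-(\,\cdot\otimes y')$. Descending through the critical numbers, we find that $\cW(\,\cdot\otimes y)\in\cE(\pi_\nu)$ for all $y$. Some such functional is non-zero, because $\cF_0^+$, and hence $\cW$, is non-zero on $\pi$. If $\dim\cE(\pi_\nu)=1$, they are all proportional, so $\cW$ splits at $\nu$ on $\pi$. Then so does $\cF_0^+$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\subsection{Annihilator varieties}\label{sec:ann}
Let $F$ be archimedean. A subscript $\C$ denotes the complexification of a Lie algebra over $F$, viewed as a real Lie algebra. We identify $\fg_\C$ with its dual by the complex bilinear extension of $d\chi(\langle X,Y\rangle)$. Then $d\chi_\varphi$ corresponds to $f$, and $\cO$ now denotes the orbit of $f$ in $\fg_\C$. The \emph{annihilator variety} $\cV(M)$ of a module $M$ over the enveloping algebra $\cU(\fg_\C)$ is the zero set of the symbols of its annihilator. Functionals form a right module, with $(\ell z)(x)=\ell(zx)$. The \emph{weight} of $z\in\cU(\fg_\C)$ is its eigenvalue under $\ad Z$.

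\begin{lemma}\label{lem:weights}
Let $(\ell_t^\pm)$ be a chain and let $z\in\cU(\fg_\C)$ have non-zero weight. If $\ell_0^+z$ is $(N_0^+,\chi_\varphi)$-equivariant, then $\ell_0^+z=0$.
\end{lemma}

\begin{proof}
We first show that if $z$ has weight $\mu$ and $\ell_t^-z$ is $(I_t^-,\chi_\varphi)$-equivariant, then
\begin{equation}\label{eq:weight}
\cR(\ell_t^-z)=\ell_t^+z'\quad\text{for some $z'$ of weight $\mu$.}
\end{equation}
Choose $\fv\subset\fa_t^+$ as in the last proof, stable under $\ad Z$. Write $\Ad(\exp(-v))z=\sum_ip_i(v)z_i$, where the $p_i$ are monomials in weight coordinates on $\fv$. Then
\[
\cR(\ell_t^-z)(x)=\sum_i\int_\fv p_i(v)\,\ell_t^-(\exp(v)z_ix)\,dv .
\]
For $Y\in\fa_t^-$ we have $\ell_t^-(\exp(v)Yx)=d\chi(\omega(v,Y))\,\ell_t^-(\exp(v)x)$, and these factors span the linear functions on $\fv$. So $p_i(v)$ can be replaced by a monomial $y_i$ in elements of $(\fa_t^-)_\C$. The element $z'=\sum_i y_iz_i$ has weight $\mu$, which proves \eqref{eq:weight}. The same argument applies to $\cR^{-1}$.

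Next let $t\ge0$ and let $z$ have positive weight. We claim that $\ell_t^+z$ vanishes if it is $(N_t^+,\chi_\varphi)$-equivariant. If no critical number exceeds $t$, then $\ell_t^+=\ell_\infty$, and the claim holds because $z\in\fu_\C\,\cU(\fg_\C)$. Otherwise let $t'$ be the next critical number, and assume the claim for $t'$.

Suppose that $\ell_t^+z=\ell_{t'}^-z$ is equivariant and non-zero. Elements $c\in\fc_{t'}$ act by commuting operators on the $(N_{t'}^-,\chi_\varphi)$-equivariant functionals. They act nilpotently on $\ell_{t'}^-z$, since $\ell_{t'}^-zc=\ell_{t'}^-[z,c]$. Also, $\fc_{t'}$ is spanned by elements of positive weight. After multiplying $z$ by some of these, we may therefore assume that $\ell_{t'}^-z$ is non-zero and $(I_{t'}^-,\chi_\varphi)$-equivariant. As $\cR$ is injective, \eqref{eq:weight} contradicts the claim for $t'$.

This proves the lemma for positive weights. Replacing $Z$ by $-Z$ gives the statement for $\ell_0^-$ and negative weights. Since $\fc_0=0$, the analogue of \eqref{eq:weight} for $\cR^{-1}$ carries it over to $\ell_0^+$.
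\end{proof}

\begin{proposition}\label{prop:ann}
If $\Pi$ is an irreducible representation of $\bG(F)$ with $\cE(\Pi)\ne0$, then $\cV(\Pi)=\overline\cO$.
\end{proposition}

\begin{proof}
Let $Q$ be the quotient of $\cU(\fg_\C)$ by the right ideal generated by the elements $X-d\chi_\varphi(X)$, $X\in\fn_0^+$. Its $\ad\fn_0^+$-invariants form the finite $W$-algebra $\mathsf H$, which acts on the $(N_0^+,\chi_\varphi)$-equivariant functionals. For the Kazhdan filtration, $\operatorname{gr}\mathsf H$ is the algebra of functions on $f+(\fg_e)_\C$, compatibly with weights. Central elements of $\cU(\fg_\C)$ have as symbols the restrictions of invariant polynomials \cite{Pre02,GG02}.

Take a non-zero chain and put $\ell=\ell_0^+$. By Lemma~\ref{lem:weights}, $\ell$ is killed by all elements of $\mathsf H$ of non-zero weight. It is also killed by a maximal ideal of the centre of $\cU(\fg_\C)$. So $\operatorname{gr}(\ell\mathsf H)$ is supported on the nilpotent elements of $f+(\fl_e)_\C$. The only such element is $f$, since $f$ is principal in $\fl$. Hence $\ell\mathsf H$ is finite-dimensional.

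For a finite-dimensional simple $\mathsf H$-module $E$ we have $\cV(E\otimes_{\mathsf H}Q)=\overline\cO$ \cite[Theorem 3.1]{Pre07}. By Skryabin's equivalence \cite[Appendix]{Pre02}, $\ell\,\cU(\fg_\C)$ is a finite extension of such modules, so its annihilator variety is $\overline\cO$. Its annihilator is stable under $\Ad\bG(F)$, so it kills all translates of $\ell$. As $\Pi$ is irreducible, it is the annihilator of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
The first assertion follows from Lemma~\ref{lem:local} and Proposition~\ref{prop:ann}. An orbit in $\WO(\pi)$ gives a non-zero generalized Whittaker functional on $\pi_\nu$, so it lies in $\cV(\pi_\nu)$ by Matumoto's theorem \cite{Mat87}.
\end{proof}

\subsection{Uniqueness at the archimedean places}\label{sec:arch}
The next two lemmas hold for every $F$. Call a finite length representation $\sigma$ of $L$ \emph{large} if
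\begin{itemize}
\item $F$ is non-archimedean and $\Hom_{N_L}(\sigma,\chi_\varphi)\ne0$, or
\item $F$ is archimedean and $\cV(\sigma)$ is the nilpotent cone of $\fl_\C$.
\end{itemize}
In both cases $\sigma$ is large if and only if one of its composition factors is. In the archimedean case, a representation with a non-zero generic Whittaker functional is large \cite{Kos78}. Induction is unnormalized, and supports of sections and of functionals are subsets of $\cP(F)$.

\begin{lemma}\label{lem:source}
Let $\Pi$ be an irreducible representation of $\bG(F)$ with $\Hom_N(\Pi,\chi_\varphi)\ne0$. Then $\Pi$ is a quotient of $\Ind_{P^-}^{\bG}\sigma$ for a finite length representation $\sigma$ of $L$ such that
\begin{enumerate}
\item every non-zero quotient of $\sigma$ is large;
\item the space of sections supported in the open cell has at most one $(N,\chi_\varphi)$-equivariant functional, up to a scalar.
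\end{enumerate}
\end{lemma}

\begin{proof}
We first find a large $\rho$ such that $\Pi$ is a quotient of $\Ind_{P^-}^{\bG}\sigma$ for every non-zero $\sigma\subset\rho$. For non-archimedean $F$, a character twist of the Jacquet module $\Pi_U$ has this property, by Bernstein's second adjointness \cite{Bus01}.

For archimedean $F$, the contragredient $\Pi^\vee$ is the twist of $\Pi$ by a Chevalley involution \cite[Corollary 1.4]{Ada14}. This involution takes $P$ to a conjugate of $P^-$. So the Hausdorff coinvariants $J$ of $U^-$ in $\Pi^\vee$ have a non-zero generic Whittaker functional. They form a finite length representation of $L$ \cite{Wal}. By Frobenius reciprocity and duality, we can take for $\rho$ a character twist of $J^\vee$.

Let $\sigma$ be a minimal large subrepresentation of $\rho$. The sum $\sigma_0$ of its proper subrepresentations is not large, and $\sigma/\sigma_0$ is irreducible and large. This gives (i). A functional as in (ii) has the form $x\mapsto\int_U\lambda(x(u))\,du$ with $\lambda\in\Hom_{N_L}(\sigma,\chi_\varphi)$. Every such $\lambda$ vanishes on $\sigma_0$, so (ii) follows from \cite{Sha74}.
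\end{proof}

Let $\ell$ be a non-zero $(N,\chi_\varphi)$-equivariant functional on $\Ind_{P^-}^{\bG}\sigma$. Choose a Bruhat cell $N\cdot P'$ of maximal dimension in its support, where $P'=L'U'$ and $T\subset L'$. Write the induced representation as $\Ind_{P'}^{\bG}\sigma'$, with $\sigma'$ a conjugate of $\sigma$. Let $\bar U'$ be opposite to $U'$, and put $V=N\cap\bar U'$. We identify the sections supported in the chart $\bar U'\cdot P'$ with $C_c^\infty(\bar U',\sigma')$.

\begin{lemma}\label{lem:leading}
There are a non-zero $\lambda\in\Hom_{N\cap P'}(\sigma',\chi_\varphi)$ and a function $q$ on $\bar U'$ such that
\begin{equation}\label{eq:leading}
\ell(qx)=\int_V\lambda(x(v))\chi_\varphi(v)^{-1}\,dv,\qquad x\in C_c^\infty(\bar U',\sigma').
\end{equation}
Here $q=1$ if $F$ is non-archimedean, and $q$ is a polynomial in real coordinates otherwise. In particular, $f$ is orthogonal to $\fn\cap\fu'$.
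\end{lemma}

\begin{proof}
Every cell that meets the chart has $P'$ in its closure. So the chart meets the support exactly in $N\cdot P'=V\cdot P'$. In the non-archimedean case, the claim is Frobenius reciprocity on this orbit.

In the archimedean case write $\bar U'=V'V$, where $V'$ is generated by the negative root groups in $\bar U'$. By $V$-equivariance, the restriction of $\ell$ to the chart is a finite sum
\[
\sum_a\partial^a\delta_1\otimes\chi_\varphi(v)^{-1}dv\otimes\lambda_a ,
\]
where $\delta_1$ is the delta function on $V'$ and the $\lambda_a$ are functionals on $\sigma'$. The part of top order is $(N\cap P',\chi_\varphi)$-equivariant for the action on $\sigma'$ and on the normal space to the cell at $P'$. The action on the normal space is unipotent. So the $\lambda_a$ of top order span a space on which $N\cap P'$ acts by $\chi_\varphi$ times a unipotent representation. Take an eigenvector $\lambda$ in this space. A homogeneous polynomial $q$ on $V'$ of the top degree extracts it.
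\end{proof}

We write $f_0$ for the $\fl'$-component of $f$. It is a sum of root vectors for some of the negative simple roots of $\fl'$, taken with respect to $\fb\cap\fl'$.

\begin{theorem}\label{thm:arch}
Let $F$ be archimedean and let $\varphi$ have connected centralizer. If $\Pi$ is an irreducible representation of $\bG(F)$ with $\cV(\Pi)=\overline\cO$, then $\dim\Hom_N(\Pi,\chi_\varphi)\le1$.
\end{theorem}

\begin{proof}
Fix $\sigma$ as in Lemma~\ref{lem:source}. Pull back any non-zero element of $\Hom_N(\Pi,\chi_\varphi)$ to a functional $\ell$ on $\Ind_{P^-}^{\bG}\sigma$, and choose $P'$, $q$ and $\lambda$ as above. By Lemma~\ref{lem:source}(ii), it suffices to show that $N\cdot P'$ is the open cell. In this proof all Lie algebras are complexified, and we omit the subscript $\C$.

Let $\cD$ be the tensor product of $\cU(\fl')$ and the algebra of polynomial differential operators on the real group $\bar U'$. The action on $C_c^\infty(\bar U',\sigma')$ gives an $\ad h$-equivariant homomorphism $\cU(\fg)\to\cD$. We use Kazhdan filtrations: an element of order at most $j$ and $h$-weight $i$ has degree at most $2j-i$. The associated graded algebras are the usual ones, regraded, and the Rees algebras are Noetherian. So for a finitely generated module $M$, the support $\Ch(M)$ of $\operatorname{gr}M$ does not depend on the good filtration. It contains the corresponding set for every subquotient of $M$.

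\emph{Step 1. The set $\Ch(\lambda\,\cU(\fl'))$ contains all nilpotent elements of $f_0+(\fb\cap\fl')$.}

The module $M=\lambda\,\cU(\fl')$ is generated by a Whittaker vector and is finite under the centre of $\cU(\fl')$. So it lies in the Whittaker category of \cite{MS97} and has finite length. Its annihilator kills all $L'$-translates of $\lambda$, and hence a non-zero quotient of $\sigma'$. By Lemma~\ref{lem:source}(i), $\cV(M_0)$ is the whole nilpotent cone for some composition factor $M_0$ of $M$.

Backelin's functor sends Verma modules to standard Whittaker modules, and every simple Whittaker module is the image of a simple highest weight module \cite[Proposition 6.9]{Bac97}. Let $M_0$ be the image of $M_1$. By construction $M_0$ lies in the product of the weight spaces of $M_1$, so $\cV(M_1)$ is also the whole nilpotent cone. By \cite{Jos78}, $M_1$ has Gelfand--Kirillov dimension $\dim(\fn\cap\fl')$. Proper quotients of Verma modules have smaller dimension. Hence $M_1$ is a Verma module and $M_0$ is standard.

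This means that $M_0=Y\otimes_{\cU(\fq)}\cU(\fl')$. Here $\fq=\fl_0+\fu_0$ is the standard parabolic subalgebra of $\fl'$ with $f_0$ principal in $\fl_0$, and $Y$ is a simple non-degenerate Whittaker module for $\fl_0$. By \cite{Kos78}, $\Ch(Y)$ is the set of nilpotent elements of $f_0+(\fb\cap\fl_0)$. By the PBW theorem, $\Ch(M_0)=\Ch(Y)+\fu_0$. This is the required set. It is irreducible of dimension $\dim(\fn\cap\fl')$, and its generic element is regular in $\fl'$.

\emph{Step 2. The set $\mathcal Y$ of nilpotent elements of $\fp'\cap(f+\fb)$ lies in $\overline\cO$.}

Over $1\in\bar U'$, the spectrum of $\operatorname{gr}\cD$ is $(\fg/\fu')^*=\fp'$, and its map to $\fg$ is the inclusion. The annihilator of $\Pi$ kills $\ell$. It is stable under $\ad h$, so its Kazhdan symbols and its ordinary symbols span the same ideal. Hence the fibre of $\Ch(\ell\cD)$ over $1$ lies in $\overline\cO$.

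By \eqref{eq:leading}, the submodule $\ell q\cD$ is the tensor product of the three cyclic modules generated by $\delta_1$, by $\chi_\varphi(v)^{-1}dv$ and by $\lambda$. For the first, $\Ch$ is the cotangent space to $V'$ at $1$. For the second, it is the graph of the invariant one-form on $V$ given by $f$. So the fibre of $\Ch(\ell q\cD)$ over $1$ consists of the $\xi\in\fp'$ that agree with $f$ on $\operatorname{Lie}V$ and whose $\fl'$-component lies in $\Ch(M)$. We have
\begin{equation}\label{eq:n}
\fn=\operatorname{Lie}V\oplus(\fn\cap\fl')\oplus(\fn\cap\fu'),
\end{equation}
and both $\fp'$ and $f$ are orthogonal to the last summand. Since $\fb=\fn^\perp$, Step 1 shows that this fibre contains $\mathcal Y$.

The same description shows that $\mathcal Y$ is an affine bundle of rank $\dim(\fn\cap\fu')$ over the set in Step 1. So $\mathcal Y$ is irreducible of dimension $\dim(\fn\cap\fp')$, and its subset $\mathcal Y^\circ$ of $P'$-regular elements is dense.

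\emph{Step 3. A dimension count.}

Now let $N$ and $\cP$ denote the complex varieties belonging to $\fg_\C$. In $\cP\times\fg$ consider
\[
\mathcal Z'=N\cdot(\{P'\}\times\mathcal Y^\circ),\qquad \mathcal Z=N\cdot(\mathcal X\times\{f\}).
\]
By Step 2 and Lemma~\ref{lem:geom}(i), $\mathcal Z'\subset\mathcal Z$. Projecting to $\cP$, we get
\[
\dim\mathcal Z'=\dim\fn/(\fn\cap\fp')+\dim\mathcal Y=\dim\fn .
\]
By Lemma~\ref{lem:geom}(ii), $\mathcal Z$ is irreducible. Since $\fn_f=\fu_f$, projecting to $\fg$ gives
\[
\dim\mathcal Z=(\dim\fn-\dim\fu_f)+\dim\mathcal X=\dim\fn .
\]
So $\mathcal Z'$ is dense in $\mathcal Z$. The part of $\mathcal Z$ over the open cell is open and contains $(P^-,f)$, so it meets $\mathcal Z'$. Therefore $N\cdot P'$ is the open cell.
\end{proof}

\begin{proof}[Proof of the equivalence of \textup{(i)--(iii)} in Theorem~\ref{thm:main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{thm:ann}. If (i) holds, then Theorems~\ref{thm:ann} and~\ref{thm:arch} give $\dim\cE(\pi_\nu)\le1$ for archimedean $\nu$. Lemma~\ref{lem:local} now gives (iii).
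\end{proof}

\section{Applications to small representations}\label{sec:applications}

\subsection{Uniqueness at the finite places}\label{sec:finite}
Let $F$ be non-archimedean, with ring of integers $\mathfrak o$ and uniformizer $\varpi$. For a lattice $\Lambda$ in the Lie algebra and an element $\xi$, put
\[
K_n=\exp(\varpi^{3n}\Lambda),\qquad \theta_{n,\xi}(\exp X)=\chi(\varpi^{-4n}\langle\xi,X\rangle).
\]
For large $n$, $K_n$ is a group and $\theta_{n,\xi}$ is a character of it. Let $p_{n,\xi}$ be the projection onto the $\theta_{n,\xi}$-eigenspace of $K_n$. For $\mathfrak{sl}_2$ we use the lattice spanned by the standard basis $X_+,X_0,X_-$.

\begin{lemma}\label{lem:SL2}
Let $\tau$ be a finite length representation of $\SL_2(F)$ with no non-zero invariant functional, and let $f_0\in FX_-$. There is a finite set $\Xi$ of non-zero nilpotent elements $\xi$, each with $\xi-f_0\perp X_+$, such that the following holds for all large $n$. If $\lambda$ is a non-zero $(\exp FX_+,\theta_{n,f_0})$-equivariant functional on $\tau$, then $\lambda\circ p_{n,\xi}\ne0$ for some $\xi\in\Xi$.
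\end{lemma}

\begin{proof}
Put $d_n=\operatorname{diag}(\varpi^{2n},\varpi^{-2n})$. The group $K_n$ is the product, in any order, of its upper unipotent, diagonal and lower unipotent subgroups $K_n^+,K_n^0,K_n^-$.

Suppose that $f_0\ne0$, and take $\Xi=\{f_0\}$. Then $\lambda\circ d_n$ is a Whittaker functional for a character that does not depend on $n$. Such functionals form a finite-dimensional space, so $\lambda(d_ny)\neq0$ for some $y$ in a fixed finite set. For large $n$, the vector $d_ny$ is fixed by $K_n^0K_n^-$. Hence $\lambda(p_{n,f_0}d_ny)=\lambda(d_ny)\ne0$.

Suppose that $f_0=0$. Let $\lambda'$ be an $\exp FX_+$-invariant functional and let $y\in\tau$. The function $r\mapsto\lambda'(\exp(rX_-)y)$ on $F$ is invariant under an open subgroup of $\mathfrak o^\times$. So its Fourier transform is a locally constant function on $F^\times$. Its value at $c$ is
\[
J_{c,y}(\lambda')=\int_{\varpi^{-n}\mathfrak o}\lambda'(\exp(rX_-)y)\,\chi(-cr\langle X_+,X_-\rangle)\,dr
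\qquad\text{for all large }n .
\]
If all $J_{c,y}(\lambda')$ vanish, these functions of $r$ are constant. Then $\lambda'$ is $\SL_2(F)$-invariant, and hence zero. The $\lambda'$ form a finite-dimensional space, so a finite set of pairs $(c,y)$ detects every non-zero $\lambda'$. Let $\Xi$ consist of the corresponding elements $cX_+$. For large $n$, the vector $d_n^{-1}y$ is fixed by $K_n^0K_n^+$. Therefore $\lambda(p_{n,cX_+}d_n^{-1}y)$ is a positive multiple of $J_{c,y}(\lambda\circ d_n^{-1})$, which is non-zero for one of our pairs.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $F$ be non-archimedean, and let $\varphi$ be PL of type $kA_1$ with connected centralizer. Then $\dim\cE(\Pi)\le1$ for every irreducible representation $\Pi$ of $\bG(F)$.
\end{theorem}

\begin{proof}
Fix $\sigma$ as in Lemma~\ref{lem:source}, and pull back any non-zero chain on $\Pi$ to a chain $(\ell_t^\pm)$ on $\Ind_{P^-}^{\bG}\sigma$. It suffices to show that the support of $\ell_\infty$ meets the open cell.

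Let $(x_n)$ be a sequence of sections, indexed by an infinite set of positive integers. Call it \emph{localized} at $(P',\xi)\in\cP(F)\times\fg$ if the supports of the $x_n$ shrink to $P'$ and, for every compact $\Omega\subset\fg$ and all large $n$,
\[
\exp(\varpi^{4n}X)x_n=\chi(\langle\xi,X\rangle)\,x_n\qquad(X\in\Omega).
\]
If $g_n\to g$ in $\bG(F)$, then $(g_nx_n)$ is localized at $g\cdot(P',\xi)$.

Let $a_n\in T$ be the value at $\varpi^{-2n}$ of the cocharacter with differential $h$. Then $\ell_t^\pm\circ a_n$ is $(I_t^\pm,\theta_{n,f})$-equivariant. For a functional $\ell$, let $\Sigma(\ell)$ be the set of pairs $(P',\xi)$ for which some sequence localized there has $\ell(a_nx_n)\ne0$ for all $n$. Equivariance shows that
\begin{equation}\label{eq:Sigma}
\Sigma(\ell_t^\pm)\text{ is stable under }I_t^\pm,\quad\text{and}\quad
\xi-f\perp\fri_t^\pm\ \text{ for }(P',\xi)\in\Sigma(\ell_t^\pm).
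\end{equation}

\emph{Step 1. If $\xi-f\perp\fg^{S_t}_{\ge1}$, then $(P',\xi)\in\Sigma(\ell_t^+)$ if and only if $(P',\xi)\in\Sigma(\ell_t^-)$.}

Let $(x_n)$ be localized at $(P',\xi)$, with $\ell_t^+(a_nx_n)\ne0$. Let $\fv$ be an $\ad h$-stable complement of $\fc_t\cap\fa_t^+$ in $\fa_t^+$. By \eqref{eq:R}, there are $v_n\in\fv$ with $\ell_t^-(a_n\exp(v_n)x_n)\ne0$. Let $Y$ range over a compact subset of $\fa_t^-$. We have $\langle\xi,Y\rangle=0$, so $\exp(\varpi^{4n}Y)$ fixes $x_n$ for large $n$. Moving this element to the left of $\exp(v_n)$ gives $\chi(\omega(v_n,Y))=1$. The compact set is arbitrary, so $v_n\to0$. Thus $(\exp(v_n)x_n)$ is localized at $(P',\xi)$, and $(P',\xi)\in\Sigma(\ell_t^-)$. The converse is symmetric.

\emph{Step 2. If $\xi'\in\fu_e$ and $(P',f+\xi')\in\Sigma(\ell_\infty)$, then $\xi'=0$.}

Suppose not. The $S_t$-weights on $\fu$ increase with $t$. Let $t$ be the largest number for which $\xi'$ has a non-zero component of $S_t$-weight $-1$. For $t'>t$ we have $\xi'\perp\fg_{\ge1}^{S_{t'}}$. So Step 1 gives $(P',f+\xi')\in\Sigma(\ell_t^+)$, and \eqref{eq:Sigma} gives $\xi'\perp\fc_t$. This is impossible, since $\fg_e\cap\fg_{-1}^{S_t}$ and $\fc_t=\fg_f\cap\fg_1^{S_t}$ are in perfect duality.

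\emph{Step 3. The set $\Sigma(\ell_\infty)$ contains a pair $(P',\xi)$ with $\xi$ $P'$-regular.}

Apply Lemma~\ref{lem:leading} to $\ell_\infty$. Pull $\sigma'$ back along the natural map $\SL_2(F)^k\to L'$. The result is admissible and finitely generated. The coinvariants of any one factor form a quotient of $\sigma'$ that is not large, so they vanish by Lemma~\ref{lem:source}(i).

Under the $j$-th factor, a finite generating set spans a representation $\tau$ that is admissible and finitely generated, hence of finite length. Let $\tau_j\subset\tau$ be the span of the vectors $gy-y$, with $g$ in that factor and $y\in\tau$. Since $\SL_2(F)$ is perfect, $\tau_j$ has no non-zero invariant functional. Since the coinvariants vanish, $\sigma'$ is the sum of the translates of $\tau_j$ under the other factors. So the conclusion of Lemma~\ref{lem:SL2} holds for $\sigma'$ as a representation of each factor.

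We apply it to $\lambda\circ\sigma'(a_n)$, one factor at a time. This is possible because composing with a projection for one factor preserves equivariance under the others. We obtain a regular nilpotent $\xi_1\in\fl'$ with $\xi_1-f\perp\fn\cap\fl'$ and, for infinitely many $n$, vectors $y_n\in\sigma'$ with
\[
p_{n,\xi_1}y_n=y_n,\qquad \lambda(\sigma'(a_n)y_n)\ne0 .
\]
Here the lattice in $\fl'$ is the sum of the $k$ standard lattices and a lattice in the centre. The central part of $K_n$ acts trivially for large $n$. Extend this lattice to $\Lambda\subset\fg$ by adding lattices in the other root spaces.

The space $\fu'$ is dual to $\operatorname{Lie}\bar U'$. So by \eqref{eq:n} we can choose $\xi\in\xi_1+\fu'$ with $\xi-f\perp\fn$. Define a section $x_n$, supported on $P'K_n$, by
\[
x_n(p\kappa)=\theta_{n,\xi}(\kappa)\,\sigma'(p)y_n\qquad(p\in P',\ \kappa\in K_n).
\]
It is well defined because $\xi\in\xi_1+\fu'$, and $(x_n)$ is localized at $(P',\xi)$. On $V$, the section $x_n$ is supported in $V\cap K_n$, where $\theta_{n,\xi}=\theta_{n,f}$. Hence \eqref{eq:leading} gives, for some $c_n>0$,
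\[
\ell_\infty(a_nx_n)=c_n\int_V\lambda\bigl(\sigma'(a_n)x_n(v)\bigr)\theta_{n,f}(v)^{-1}\,dv
=c_n\operatorname{vol}(V\cap K_n)\,\lambda(\sigma'(a_n)y_n)\ne0 .
\]

\emph{Step 4. Conclusion.}

Let $\mathcal S$ be the set of $P''\in\cP(F)$ with $(P'',f)\in\Sigma(\ell_\infty)$. Conjugate the pair from Step 3 by $N$ as in Lemma~\ref{lem:geom}(i). Step 2 then shows that $\mathcal S$ meets $\mathcal X$. By Step 1, $\mathcal S$ does not change if $\ell_\infty$ is replaced by $\ell_{-\infty}$. So by \eqref{eq:Sigma} it is stable under both $U_f(F)$ and $U_f^-(F)$. These generate a Zariski dense subgroup of the group in Lemma~\ref{lem:geom}(ii). Hence $\mathcal S\cap\mathcal X$ is Zariski dense in $\mathcal X$, and contains a point $P''$ of the open cell.

Take $(x_n)$ localized at $(P'',f)$ with $\ell_\infty(a_nx_n)\ne0$. For large $n$, the sections $x_n$ and $a_nx_n$ are supported in the open cell. So the support of $\ell_\infty$ meets it.
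\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume (i), with $\varphi$ of type $kA_1$. By Theorem~\ref{thm:finite} and Lemma~\ref{lem:local}, the coefficients split at every finite place on $\pi$. Together with (iii), this gives (iv). Clearly (iv) implies (iii).
\end{proof}

\subsection{Minimal and next-to-minimal representations}\label{sec:small}
For a minimal or next-to-minimal representation in the sense of \cite{GGKPS21}, each orbit in the Whittaker support has Bala--Carter label $kA_1$ with $k\le2$; see \cite[Lemma 2.1.1]{GGKPS22b}.

\begin{proof}[Proof of Corollary~\ref{cor:small}]
In types A, D and E these orbits have connected centralizers in the adjoint group \cite[\S13.1]{Car85}. By Theorem~\ref{thm:main}, it remains to see that their rational points are PL of type $kA_1$. This is known \cite{GGKPS22a,GGKPS22b}, and we recall the argument.

Let $f$ be such a point. We may assume that its neutral element $h$ lies in $\ft$. The eigenvalues of $\ad h$ lie in $[-2,2]$, so any two roots occurring in $\fg^h_{-2}$ have non-negative pairing. Choose a root $\alpha$ for which $f$ has a non-zero component $f_\alpha$, and write $f=f_\alpha+f'+f''$, where $f'$ and $f''$ have $\alpha^\vee$-weights $1$ and $0$. There is $X\in\fg_0^h$ of $\alpha^\vee$-weight $-1$ with $[X,f_\alpha]=-f'$. Conjugating by $\exp X$, we may assume that $f'=0$.

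Root vectors for roots orthogonal to $\alpha$ commute with $f_\alpha$, so we can repeat the argument with $f''$. Thus $f$ is $\Gamma$-conjugate to a sum of root vectors for mutually orthogonal roots. Comparing the lengths of the neutral elements shows that there are $k$ of them. In a simply-laced system, the plane spanned by two orthogonal roots contains only these roots and their negatives. So $f$ is principal in a Levi subalgebra of type $kA_1$.
\end{proof}

\section{Eisenstein series}\label{sec:Eis}

Let $M$ be a standard Levi subgroup and $\tau$ an irreducible cuspidal representation of $M(\A)$. Let $E(\Psi,\lambda)$ be the Eisenstein series attached to a factorizable section $\Psi$, finite under a maximal compact subgroup, of the representation induced from $\tau$. Let $\lambda(z)$ be a germ of a holomorphic curve that is not contained in the polar set, and put $\lambda_0=\lambda(0)$. In Theorem~\ref{thm:Eis}, $\eta$ is the non-zero limit of $z^mE(\Psi,\lambda(z))$ as $z\to0$, for the appropriate integer $m$. We write $W$ and $W_L$ for the Weyl groups of $\bG$ and $L$.

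\begin{proof}[Proof of Theorem~\ref{thm:Eis}]
By \cite[Theorem A]{GGKPS21}, it suffices to show that $\cW[\eta]$ is Eulerian. Let $\nu$ be archimedean, and let $\mathfrak Z$ be the centre of $\cU(\fl_\C)$ at $\nu$. By Theorems~\ref{thm:ann} and~\ref{thm:arch}, $\Hom_N(\pi_\nu,\chi_\varphi)$ is a line, and $\mathfrak Z$ preserves it. So $\cW[\eta]$ is an eigenfunction of $\mathfrak Z$, acting by left differentiation.

(a) Choose $\nu$ so that $\pi_\nu$ has regular infinitesimal character. The constant term of $E(\Psi,\lambda)$ along $P$ is a sum of Eisenstein series on $L$ with factorizable sections. They are indexed by elements $w\in W$ in distinct cosets $W_Lw$ \cite[II.1.7]{MW95}. Accordingly,
\[
\cW[E(\Psi,\lambda)]=\sum_w\cW_w(\lambda).
\]
In the domain of convergence, each $\cW_w(\lambda)$ is Eulerian \cite[Chapter 7]{Sha10}. It is an eigenfunction of $\mathfrak Z$ with parameter $w(\Lambda+\lambda)$, up to a fixed $W_L$-invariant shift, where $\Lambda$ is the infinitesimal character of $\tau_\nu$. By regularity there is $a\in\mathfrak Z$ whose eigenvalues $a_w(\lambda)$ are distinct at $\lambda_0$. The formula
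\[
\cW_w(\lambda)=\prod_{w'\ne w}\frac{a-a_{w'}(\lambda)}{a_w(\lambda)-a_{w'}(\lambda)}\;\cW[E(\Psi,\lambda)]
\]
continues $\cW_w$ meromorphically, and shows that $z^m\cW_w(\lambda(z))$ has a limit at $z=0$. Splitting at a place is expressed by quadratic identities between values of a function, so each limit is Eulerian. The limits are eigenfunctions of $a$ with distinct eigenvalues, and their sum $\cW[\eta]$ is an eigenfunction. Hence only one of them is non-zero.

(b) Now $\eta$ is spherical, so it is a pure tensor, and $\cW[\eta]$ splits at the archimedean places by Theorem~\ref{thm:main}. Let $\eta_P$ be the restriction to $L(\A)$ of the constant term along $P$. It has no cuspidal components along non-minimal parabolic subgroups. Its constant term along $N_L$ has the form
\[
\sum_{w\in W}p_w(H)\,e^{\langle w\lambda_0+\rho,H\rangle},
\]
where $H$ is the Iwasawa logarithm, $\rho$ is the Weyl vector, and the $p_w$ are polynomials.

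A spherical Hecke operator $\mathsf T$ of $L$ at a finite place acts on $e^{\langle\mu+\rho,H\rangle}$ by a $W_L$-invariant entire function of $\mu$. The elements of $\mathfrak Z$ act by all the $W_L$-invariant polynomials. Choose $a\in\mathfrak Z$ whose polynomial agrees with the function of $\mathsf T$ to order greater than $\max_w\deg p_w$ at every point of $W\lambda_0$. Then all cuspidal components of $(\mathsf T-a)\eta_P$ vanish, so this form is zero \cite[I.3.4]{MW95}.

Thus the restriction of $\cW[\eta]$ to $L(\A)$ is a Hecke eigenfunction at every finite place. The centre of $L$ is connected, so each local generic character is conjugate under $T$ to an unramified one. A spherical Whittaker function on $L$ is therefore determined up to a scalar by its Hecke eigenvalues \cite{CS80}. By the Iwasawa decomposition, $\cW[\eta]$ splits at every finite place.
\end{proof}

\begin{example}\label{ex:Sp4}
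Let $\bG=\Sp_4$ and let $f$ be principal in the Siegel Levi subalgebra. Then $\varphi$ is PL of type $A_1$, its partition is $(2^2)$, and its centralizer in the adjoint group has two components.

Let $\eta$ be the spherical Eisenstein series induced from the character $|\cdot|^s$ of the other maximal parabolic subgroup, with $s$ real, large and irrational. The local induced representations are irreducible, so $\eta$ generates an irreducible representation, which is not generic. The constant term along the Siegel parabolic subgroup is a sum, with positive coefficients, of two convergent Eisenstein series on $\GL_2$ with parameters $(s,-1)$ and $(-1,-s)$. So $\cW[\eta]$ is a sum of two non-zero eigenfunctions of the centre of $\GL_2(\A)$, whose characters differ by $|\cdot|^{2s}$. Only the regular orbit is larger than $(2^2)$, so $\Gamma\varphi\in\WS(\eta)$.

The function $\cW[\eta]$ is left invariant under the centre of $\GL_2(\K)$. If it split at $\nu$, it would by density be an eigenfunction of the centre of $\GL_2(\K_\nu)$. Hence it splits at no place. By Theorem~\ref{thm:transfer}, neither does a neutral Fourier--Jacobi coefficient attached to $\Gamma\varphi$.
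\end{example}

\end{document}
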